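\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pg}{\mathbf P}
\newcommand{\Eg}{\mathbf E}
\newcommand{\veps}{\varepsilon}
\newcommand{\bc}{\bar c}
\newcommand{\bz}{\bar z}

\begin{document}

\title{\Large\bfseries Nucleation in the closed Becker-D\"oring process:\\
sharp rate, escape from metastability and number of droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
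\maketitle

\begin{abstract}
We study the mass-conserving stochastic Becker-D\"oring process slightly above its critical density. Starting, for instance, from monomers only, we prove that the nucleation time is asymptotically exponential and we compute its rate with the exact prefactor. The classical Becker-D\"oring rate is correct if and only if the critical nucleus is much smaller than the square root of the volume. We give the formula that replaces it, down to the finite-size spinodal. We then follow the nucleus until it is a giant cluster, and we find the exact condition under which nucleation, the formation of this cluster and the fall of the relative entropy are simultaneous. Finally, we locate the threshold at which several droplets appear, and we identify the law of their number.

\medskip
\noindent\textbf{Keywords}: Becker-D\"oring; nucleation; metastability; Eyring-Kramers law; relative entropy.

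\noindent\textbf{AMS MSC 2020}: 60J27; 60K35; 82C26.
\end{abstract}

\section{Introduction}

The Becker-D\"oring model describes clusters that exchange single particles, called monomers, through the reactions
\[
 C_1+C_i\xrightleftharpoons[b_{i+1}]{a_i}C_{i+1},\qquad i\geq1 .
\]
It was introduced in \cite{BD} to predict how long a supersaturated vapour waits before it condenses; see the survey \cite{HY17}. Its deterministic version has a critical density $\rho_s$ \cite{BCP}, and long-lived metastable solutions slightly above $\rho_s$ \cite{Penrose}. Hingant and Yvinec \cite{HY19} proved a law of large numbers for the stochastic version and found the same phase transition in its invariant measure. In their simulations the relative entropy stays on a plateau for a long time, then falls abruptly when a giant cluster appears. They left the explanation of this behaviour open.

\medskip

The same authors later obtained an exponential nucleation time when the monomer concentration is held fixed \cite{HY21}. The clusters are then independent, as in the linear equations of \cite{Kreer}, and the vapour is never depleted. With conserved mass, first passage times were studied in \cite{YBHP}, and in \cite{RS} for a polymerization model with a nucleus of fixed size. Giant clusters under the invariant measure are treated in \cite{Sun}. The scale of excess mass at which an equilibrium droplet first appears is known for lattice gases \cite{BCK} and zero-range processes \cite{AGL}. Finite-size corrections to nucleation rates have been predicted by non-rigorous reductions to the size of one droplet \cite{SSEU,CG,DL}, and the exhaustion of nucleation by growing droplets is analysed formally in \cite{FN}. We know of no earlier proof of a nucleation rate for the closed Becker-D\"oring process with a diverging critical nucleus.

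\medskip

We give such a proof, and we show that the observation of \cite{HY19} is correct under a sharp condition. Take the rates used in that paper, a volume $V$, and $m$ particles in excess of saturation. Our results then cover $CV^{3/4}\leq m\leq cV/\sqrt{\ln V}$, with explicit constants. At the lower end the barrier of a droplet ceases to exist, and at the upper end the predicted waiting time ceases to be large. The classical rate is correct exactly when $m\gg V^{5/6}$. A single droplet collects the excess mass when the barrier exceeds $\frac43\ln V$, and a random number of droplets share it at this threshold.

\medskip

The main difficulty is that all clusters interact through the monomers, whose fluctuations can be as large as the drift of the critical nucleus. We control the vapour with an entropy--dissipation inequality, in the spirit of \cite{JN,CEL}. For small nuclei we then use martingales built on the hitting probabilities of one cluster. For large nuclei we use the Dirichlet form and the resolvent, following the general ideas of \cite{BdH,BG,LMS}. The fluctuations are removed by writing the monomer concentration as a combination of reaction fluxes. The linear part of this identity is related to a computation in \cite{CL}. The proofs are self-contained.

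\section{Preliminaries and main results}

We place $n$ particles in a volume $V$. Let $N_i$ be the number of clusters of size $i$, and $c_i=N_i/V$. The process lives on $\{N:\sum_i iN_i=n\}$ and has generator
\[
 \Ac f(N)=\sum_{i\geq1}\Big(A_i(N)[f(N+\Delta_i)-f(N)]+B_{i+1}(N)[f(N-\Delta_i)-f(N)]\Big),
\]
where $\Delta_i=e_{i+1}-e_i-e_1$, $A_i=a_iN_1(N_i-\mathbf 1_{i=1})/V$ and $B_i=b_iN_i$. This is the process of \cite{HY19}, with density $n/V$. We follow clusters individually: a cluster of size $i\geq2$ gains a monomer at rate $a_ic_1$ and loses one at rate $b_i$. The process is reversible with respect to
\[
 \omega(N)=\prod_i\frac{(VQ_i)^{N_i}}{N_i!},\qquad Q_i=\prod_{j<i}\frac1{\zeta_j},\qquad \zeta_j=\frac{b_{j+1}}{a_j}.
\]

\begin{hypothesis}\label{H1}
The rates are positive. There are $0<\gamma<1$, $0\leq\alpha\leq1-\gamma$ and $q,z_s>0$ such that $\zeta_i$ decreases strictly to $z_s$ and
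\[
 a_i\sim i^\alpha,\qquad a_{i+1}/a_i=1+O(1/i),\qquad \ln(\zeta_i/\zeta_{i+1})\sim\gamma q\,i^{-1-\gamma}.
\]
\end{hypothesis}

This covers $a_i=i^\alpha$, $b_i=a_iz_s(1+qi^{-\gamma})$ in the four usual cases $(\alpha,\gamma)=(\frac13,\frac13)$, $(\frac23,\frac13)$, $(0,\frac12)$, $(\frac12,\frac12)$. The simulations of \cite{HY19} use the second one. Put $c_i^s=Q_iz_s^i$. Since $-\ln c_i^s\sim qi^{1-\gamma}/(1-\gamma)$, the sums
\[
 \rho_s=\sum_i ic_i^s,\qquad \sigma^2=\sum_i i^2c_i^s
\]
are finite. For $\rho\leq\rho_s$, let $z(\rho)$ solve $\sum_i iQ_iz^i=\rho$. This function is $C^\infty$ up to $\rho_s$, with $(\ln z)'(\rho_s)=\sigma^{-2}$. We fix any $C^\infty$ extension beyond $\rho_s$. The asymptotics below do not depend on this choice.

We let $V\to\infty$ along a sequence, with $n$ depending on $V$. The excess mass, the supersaturation and the confinement parameter are
\[
 m=n-\rho_sV>0,\qquad \delta=\frac m{\sigma^2V},\qquad \kappa_V=\frac{q\sigma^2V}{m^{1+\gamma}}.
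\]
A droplet of size $k$ leaves the vapour with monomer concentration $z_k=z((n-k)/V)$. We define its free energy, the critical size and the barrier by
\[
 F(k)=-\ln(Q_kz_0z_1\cdots z_{k-1}),\qquad k_c=\min\{k:\zeta_k\leq z_k\},\qquad F_c=F(k_c).
\]
For $k=xm$ we have $F(k+1)-F(k)=\ln(\zeta_k/z_k)=\delta[\kappa_Vx^{-\gamma}-(1-x)+o(1)]$. Thus a barrier exists below the spinodal value $\kappa_*=\max_{[0,1]}x^\gamma(1-x)$, and not above it.

\begin{hypothesis}\label{H2}
We have $\delta\to0$, $\kappa_V\to\kappa\in[0,\kappa_*)$ and $\liminf F_c/\ln V>1$.
\end{hypothesis}

Let $x_c<x_s$ be the two solutions of $x^\gamma(1-x)=\kappa$ in $[0,1]$. If $\kappa=0$, then $x_c=0$, $x_s=1$, $k_c\sim(q/\delta)^{1/\gamma}$ and $F_c\sim\gamma qk_c^{1-\gamma}/(1-\gamma)$.

\begin{hypothesis}\label{H3}
The initial state is deterministic, and $\sum_i(c_i^s)^{-\theta}N_i(0)=O(V)$ for every $\theta<1$.
\end{hypothesis}

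The state made of $n$ monomers satisfies this condition. Hypotheses \ref{H1}--\ref{H3} are assumed throughout. We define the width of the barrier and the nucleation rate by
\begin{equation}\label{eq:rate}
 w=\Big(\frac{\gamma q}{k_c^{1+\gamma}}-\frac1{\sigma^2V}\Big)^{-1/2},\qquad
 \Lambda=\frac{Va_{k_c}z_s}{\sqrt{2\pi}\,w}\,e^{-F_c}.
\end{equation}
Let $K=(\ln V)^{1/4}$ and $L=k_c+\lceil Kw\rceil$, so that $L\sim k_c$. The \emph{nucleation time} $\tau$ is the first time a cluster reaches size $L$. The classical rate of \cite{BD}, at monomer concentration $z_0$, is $\Lambda_{\rm cl}=V/\sum_{k\geq1}(a_kQ_kz_0^{k+1})^{-1}$.

\begin{theorem}\label{thm:time}
The variable $\Lambda\tau$ converges in law to an exponential variable of mean one. Moreover,
\begin{equation}\label{eq:sum}
 \frac V\Lambda\sim\sum_{k<L}\frac1{a_kQ_k\,z_0z_1\cdots z_k}.
\end{equation}
If $k_c^2/(\sigma^2V)\to\chi\in[0,\infty]$, then $\Lambda/\Lambda_{\rm cl}\to e^{-\chi/2}$.
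\end{theorem}

In particular, the classical rate is correct if and only if $m\gg V^{1-\gamma/2}$.

\medskip

Two time scales govern what follows $\tau$. A droplet needs a time of order $t_g$ to collect the excess mass. It needs a shorter time $t_d$ to reach the mass $m_d$ at which depletion inhibits further nucleation. They are given by
\[
 t_g=\frac{m^{1-\alpha}}{z_s\delta},\qquad m_d=\frac{\sigma^2V}{k_c},\qquad t_d=\frac{m_d^{1-\alpha}}{(1-\alpha)z_s\delta}.
\]
Both $\Lambda t_g$ and $\Lambda t_d$ tend to $0$ if $\liminf F_c/\ln V>2-\alpha$, and to infinity if $\limsup F_c/\ln V<2-\alpha$. With $\varphi(y)=y\ln y-y+1$, the relative entropy and its plateau value are
\[
 \Hc(c)=\sum_ic_i^s\,\varphi(c_i/c_i^s),\qquad \Hc_*=\tfrac12\sigma^2\delta^2 .
\]
Let $\tau_x$ be the first time a cluster has size at least $xm$. We write \emph{whp} for ``with probability tending to one''.

\begin{theorem}\label{thm:growth}
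Assume $\Lambda t_d\to0$, and let $x_c<x<x'<x_s$.
\begin{enumerate}
\item Whp, the cluster that reaches size $L$ at time $\tau$ goes on to reach size $xm$, and no other cluster reaches size $L$ in the meantime.
\item In probability,
\[
 \frac{\tau_{x'}-\tau_x}{t_g}\to\int_x^{x'}\frac{du}{u^\alpha(1-u-\kappa u^{-\gamma})},\qquad
 \frac{\Hc(c(\tau_x))}{\Hc_*}\to(1-x)^2+\frac{2\kappa\,x^{1-\gamma}}{1-\gamma}.
\]
\item If $\kappa=0$, there is $t_0=V^{o(1)}$ such that $\sup_{t_0\leq t<\tau}|\Hc(c(t))/\Hc_*-1|\to0$ in probability.
\item We have $\Lambda(\tau_x-\tau)\to0$ in probability if and only if $\Lambda t_g\to0$.
\end{enumerate}
\end{theorem}

Suppose that $\kappa=0$ and $\Lambda t_g\to0$. On the time scale $1/\Lambda$, the entropy then stays at $\Hc_*$ for an exponential time. It falls to an arbitrarily small fraction of $\Hc_*$ at the instant when one cluster takes almost all the excess mass. This is the behaviour seen in \cite{HY19}.

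\medskip

The assumption $\Lambda t_d\to0$ cannot be weakened. Call a cluster a \emph{droplet} from the time it reaches size $L$ until it dissolves. Let $\tau=\tau^{(1)}<\tau^{(2)}<\cdots$ be the birth times of the droplets, and $M(t)$ their total mass. Given $\beta>0$, define $0=s_1<s_2<\cdots$ as follows. Conditionally on $s_1,\dots,s_j$, the point $s_{j+1}\in(s_j,\infty]$ has hazard rate
\begin{equation}\label{eq:hazard}
 s\mapsto\beta\exp\Big(-\sum_{i\leq j}(s-s_i)^{1/(1-\alpha)}\Big).
\end{equation}
The number $\Nc$ of finite points is dominated by one plus a Poisson variable, and
\[
 \Pg(\Nc=1)=\exp\Big(-\beta\int_0^\infty e^{-s^{1/(1-\alpha)}}ds\Big)<1.
\]

\begin{theorem}\label{thm:number}
Assume $\Lambda t_d\to\beta\in(0,\infty)$, and let $0<x<1$. Let $\Nc_V$ be the number of droplets born before $M$ reaches $xm$. Then $((\tau^{(j)}-\tau)/t_d)_{j\leq\Nc_V}$ converges in law to $(s_j)_{j\leq\Nc}$. When $M$ reaches $xm$, each of these droplets has size $(1+o(1))\,xm/\Nc_V$ whp.
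\end{theorem}

Below, $c$ and $C$ are positive constants independent of $V$, and $\asymp$ means equality up to such constants. Elementary facts about $F$ and about truncated equilibria are proved in the Appendix. They give in particular $\Lambda\leq V^{-c}$.

\section{Relaxation of the vapour}

We may argue along subsequences. We therefore assume that one of the following cases holds for all $V$, and we fix a cutoff $\ell$ accordingly.
\begin{itemize}
\item[(A)] $L\leq\exp\sqrt{\ln V}$. Then $\ell=L-1$.
\item[(B)] $L>\exp\sqrt{\ln V}$. Then $\ell=\lceil(\ln V)^{2/(1-\gamma)}\rceil$.
\end{itemize}
The letter $\Gamma$ denotes a deterministic factor, which may change from line to line. It is bounded by $C\ell^Ce^{CK^2}$ in case (A) and by $C\ell^C$ in case (B). Thus $\Gamma=V^{o(1)}$ in both cases. In case (A) we have $\kappa=0$, and $1/\delta$ and $\ln(1/\Lambda)$ are at most $\Gamma$. In case (B) we have $e^\Gamma\Lambda\to0$.

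The clusters that are not droplets form the \emph{vapour}, which has mass $\mu=n-M$. When droplets are present, $N$ and $c$ refer to the vapour only, except in $\Hc(c)$. An \emph{overflow} is a jump of a vapour cluster from size $\ell$ to size $\ell+1$. The \emph{truncated process} is obtained by suppressing these jumps. It agrees with the true process until the first overflow.

For $n-m\leq\mu\leq n$, let $\bz=\bz(\mu)$ solve $V\sum_{i\leq\ell}iQ_i\bz^i=\mu$. Put $\bc_i=Q_i\bz^i$ and $T_i=\sum_{i<j\leq\ell}j\bc_j$. By Lemma \ref{lem:trunc}, for every $p$ and all $j\leq i\leq\ell$,
\begin{equation}\label{eq:cbar}
 \bz=z(\mu/V)+O(\delta^p),\qquad e^{-Ci}\leq\bc_i\leq Ce^{-ci^{1-\gamma}},\qquad \bc_i\leq\Gamma\bc_j,\qquad \sum_{k<\ell}T_k^2/\bc_k\leq C .
\end{equation}
For a vapour with no cluster larger than $\ell$, define
\[
 H=\sum_{i\leq\ell}\bc_i\,\varphi(c_i/\bc_i),\qquad D=\sum_{i<\ell}\big(\sqrt{a_ic_1c_i}-\sqrt{b_{i+1}c_{i+1}}\big)^2,\qquad U=-\ln P(N),
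\]
where $P$ is the product of the Poisson laws with means $V\bc_i$, $i\leq\ell$. Stirling's formula and $\varphi(y)\geq(\sqrt y-1)^2$ give
\begin{equation}\label{eq:UH}
 VH\leq U\leq VH+\Gamma,\qquad |c_i-\bc_i|\leq C\sqrt{U/V}.
\end{equation}

\subsection{Entropy estimates}

\begin{lemma}\label{lem:ED}
We have $(c_1-\bz)_+^2\leq CD$ and $H\leq\Gamma D$.
\end{lemma}

\begin{proof}
Put $x_i=\sqrt{c_i/\bc_i}$, $d_i=x_1x_i-x_{i+1}$ and $r_j=\sum_{i<j}|d_i|$. Then $D=\sum_ia_i\bz\bc_id_i^2$. Let $\|x\|^2=\sum_jj\bc_jx_j^2$. Since $c$ and $\bc$ have the same mass $\rho=\mu/V$, we have $\|x\|^2=\|1\|^2=\rho$.

If $x_1\geq1$, then $x_j\geq x_1-r_j$. Also $\sum_jj\bc_jx_j\leq\rho$ by the Cauchy--Schwarz inequality. Hence $\rho(x_1-1)\leq\sum_iT_i|d_i|\leq C\sqrt D$, by \eqref{eq:cbar}. This proves the first claim.

If $x_1<1$, then $x_j\leq x_1+r_j$, so $(1-x_1)\sqrt\rho\leq\|r\|$. Moreover $\|r\|^2\leq\Gamma D$, because $\bc_j\leq\Gamma\bc_i$ for $i<j$. Thus $(x_1-1)^2\leq\Gamma D$ in both cases. Now
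\[
 x_j-1=x_1-1+\sum_{i<j}\big[(x_1-1)x_i-d_i\big],
\]
so $\bc_j(x_j-1)^2\leq\Gamma\big[(x_1-1)^2(1+\sum_ic_i)+D\big]\leq\Gamma D$. We conclude with $\varphi(y)\leq C(1+\ln_+y)(\sqrt y-1)^2$ and $\ln(c_j/\bc_j)\leq C\ell$.
\end{proof}

\begin{lemma}\label{lem:lyap}
Consider the truncated process with a bounded number of droplets, of sizes $X_j\geq2$ and total mass $M\leq m$. Put $v=\sum_j|b_{X_j}-a_{X_j}\bz|$. Then
\begin{equation}\label{eq:lyap}
 e^{-U/2}\Ac e^{U/2}\leq-\tfrac14VD+\Gamma(1+v^2/V).
\end{equation}
Consequently there is a factor $\Gamma_0$ of type $\Gamma$ with the following property. Suppose that $U(0)\leq u$, and that the above conditions and $\Gamma_0(1+v^2/V)\leq u$ hold before a stopping time $S$. Then
\begin{equation}\label{eq:stay}
 \Pg\Big(\sup_{t<S\wedge T}U(t)\geq2u\Big)\leq(1+T)e^{-u/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $U=-\ln\omega(N)-\Sigma(\mu)$, where $\Sigma(\mu)=\sup_y[\mu\ln y-V\sum_{i\leq\ell}Q_iy^i]$. This function satisfies $\Sigma'=\ln\bz$ and $\Sigma''=O(1/V)$.

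Reactions within the vapour preserve $\mu$. Put $A=Va_ic_1c_i$, $B=B_{i+1}(N)$ and $\veps=Ca_i$. By reversibility, the jumps $\pm\Delta_i$ contribute to the left side of \eqref{eq:lyap} at most
\[
 \sqrt{A(B+\veps)}+\sqrt{B(A+\veps)}-A-B+\veps\leq-\tfrac12(\sqrt A-\sqrt B)^2+4\veps .
\]
Here we used $\sqrt A(\sqrt{B+\veps}-\sqrt B)\leq\sqrt\veps\,|\sqrt A-\sqrt B|+\veps/2$ and the symmetric bound. The sum over $i<\ell$ is at most $-VD/2+\Gamma$.

Next take a droplet of size $k$, and write $x_1^2=c_1/\bz$. Up to a factor $1+O(1/V)$, an absorption multiplies $e^{U/2}$ by $1/x_1$ and an emission multiplies it by $(x_1^2+1/(V\bz))^{1/2}$. Treating $x_1\geq1/2$ and $x_1<1/2$ separately, we find that the droplet contributes at most
\[
 a_k\bz x_1(1-x_1)+b_k(x_1-1)+Ca_k\big[V^{-1}+(x_1-1)^2\big]\leq|x_1-1|\,|b_k-a_k\bz|+C+Ca_k(x_1-1)^2 .
\]
Since $(x_1-1)^2\leq\Gamma D$ and $a_k\Gamma=o(V)$, this gives \eqref{eq:lyap}.

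By Lemma \ref{lem:ED} and \eqref{eq:UH}, $VD\geq U/\Gamma-1$. For a suitable $\Gamma_0$, the right side of \eqref{eq:lyap} is thus negative when $U\geq u/2$, and it never exceeds $u/2$. Hence $\Ac e^{U/2}\leq e^{u/2}$ before $S$, and \eqref{eq:stay} follows by optional stopping.
\end{proof}

\subsection{The initial layer}

The initial supersaturation may be of order one. We must check that it does not produce a nucleus before it has decayed.

\begin{proposition}\label{prop:layer}
There is $t_0\leq\Gamma$ such that, whp, no cluster exceeds size $\ell$ during $[0,t_0]$ and
\begin{equation}\label{eq:layer}
 U(t_0)\leq\Gamma,\qquad \Big(\min_{i\leq\ell}\bc_i\Big)\sum_{i\geq2}\frac{N_i(t_0)}{\bc_i}\leq V^{-c}.
\end{equation}
\end{proposition}

\begin{proof}
Here $\mu=n$ and $\bz>z_s$. In case (A) let $\ell_1=\lfloor(1-\eta)k_c\rfloor$, and in case (B) let $\ell_1=\ell$. Put $\psi(i)=\bc_i^{-\theta}$. We fix $\eta>0$ and $\theta<1$ so that $\psi(\ell_1)\geq V^{1+\eta}$. In case (A) this is possible by Hypothesis \ref{H2}, since $-\ln\bc_{\ell_1}=F(\ell_1)+o(1)\geq(1-\eta)F_c-C$ by concavity. Hypothesis \ref{H3} then shows that all clusters are initially smaller than $\ell_1$. Also $H(0)\leq C$.

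We work with the truncated process. From \eqref{eq:lyap} and $y\leq e^y-1$ we get
\[
 \Ac U\leq-\tfrac12VD+\Gamma\leq-U/\Gamma+\Gamma .
\]
So there is $t_0\leq\Gamma$, with $t_0\to\infty$, such that $U(t_0)\leq\Gamma$ whp. Put $\epsilon_t=(c_1(t)-\bz)_+$. For any stopping time $S\leq t_0$ we also obtain
\begin{equation}\label{eq:L2}
 \Eg\Big[\int_S^{t_0}\epsilon_t^2\,dt\,\Big|\,\mathcal F_S\Big]\leq C\,\Eg\Big[\int_S^{t_0}D\,dt\,\Big|\,\mathcal F_S\Big]\leq CH(S)+o(1).
\end{equation}

\emph{Step 1: the entropy becomes small in a bounded time.} Let $m_p=\sum_{i\geq2}i^pc_i$ and $\epsilon'=(c_1-z_s)_+\leq\epsilon+C\delta$. For one cluster of size $i\geq2$, the drift of $i^4$ is at most
\[
 4i^3a_i(c_1-\zeta_{i-1}+C/i)\leq C\epsilon'^2i^{3+\alpha+\gamma}-ci^{3+\alpha-\gamma}+C .
\]
As $\alpha+\gamma\leq1$, this gives $\Ac m_4\leq C\epsilon'^2m_4-cm_2+C$. Hence, for fixed $T\geq1$,
\[
 \Eg\int_0^T\exp\Big(-C\int_0^t\epsilon'^2\Big)m_2(t)\,dt\leq CT .
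\]
Fix $\veps>0$. By this bound, \eqref{eq:L2} and Markov's inequality, the following holds for large $V$ with probability at least $1-\veps$: there is $t\leq T$ with $m_2(t)\leq C_\veps$ and $D(t)\leq C_\veps/T$. The constant $C_\veps$ does not depend on $T$.

Now consider any sequence of states with $V\to\infty$, $m_2$ bounded and $D\to0$. Every limit point has the form $(Q_ic_1^i)_i$ and has mass $\rho_s$, so it is $c^s$. The terms of $H$ with $i>r$ add up to at most $C(1+m_2)/r$. Therefore $H\to0$.

We may thus choose $T=T(\veps)$ so that, for large $V$, $H$ falls below $\veps^2$ before time $T$ with probability at least $1-\veps$. Applying \eqref{eq:L2} at that time, we get
\begin{equation}\label{eq:smallL2}
 \Pg\Big(\int_T^{t_0}\epsilon_t^2\,dt>\veps\Big)\leq C\veps+o(1).
\end{equation}

\emph{Step 2: no cluster reaches $\ell_1$.} For $2\leq i\leq\ell_1$, the ratio $r=\zeta_{i-1}/\bz$ satisfies $r-1\asymp i^{-\gamma}$. Since $\zeta_i\leq\zeta_{i-1}$, the drift of $\psi$ for a cluster of size $i<\ell_1$ is at most
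\[
 \psi(i)(r^\theta-1)\big[a_ic_1-a_{i-1}\bz r^{1-\theta}\big]\leq\psi(i)\,a_i(r^\theta-1)\big[\epsilon_t+C/i-ci^{-\gamma}\big].
\]
For $i$ larger than some constant, this is at most $\lambda_t\psi(i)$, where
\[
 \lambda_t=C\min\big\{\ell_1^{(\alpha-\gamma)_+},\ \ell_1^\alpha\epsilon_t^2\big\}.
\]
So $G=\sum_{i\geq2}\psi(i)N_i$ satisfies $\Ac G\leq\lambda_tG+CV$ until the time $S_1$ at which a cluster reaches $\ell_1$. Also $G(0)\leq CV$. It follows that
\[
 \Eg\Big[e^{-\int_0^{t_0\wedge S_1}\lambda}\,G(t_0\wedge S_1)\Big]\leq CV(1+t_0).
\]
Outside the event in \eqref{eq:smallL2} we have, for large $V$,
\[
 \int_0^{t_0}\lambda\leq CT\ell_1^{(\alpha-\gamma)_+}+C\veps\ell_1^\alpha\leq C\veps\ell_1^{1-\gamma}\leq C\veps\ln\psi(\ell_1),
\]
with $C$ independent of $\veps$. Hence $G(t_0\wedge S_1)\leq V^{1+\eta/4}\psi(\ell_1)^{C\veps}$ with probability at least $1-C\veps-o(1)$. For small $\veps$ this bound is less than $V^{-\eta/2}\psi(\ell_1)$. Letting $\veps\to0$, we find that whp $S_1>t_0$ and $G(t_0)\leq V^{-\eta/2}\psi(\ell_1)$. Finally, $\bc_{\ell_1}/\bc_i\leq\psi(i)/\psi(\ell_1)$ for $i\leq\ell_1$, which gives \eqref{eq:layer}.
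\end{proof}

\section{Nucleation time}

\subsection{The rate of overflow}

Let $\veps_V=V^{-\gamma/4}$. For a droplet mass $M\leq m$, put $\hat z=\bz(n-M)+\veps_V$ and $\hat c_i=Q_i\hat z^i$. Note that $\hat c_i\sim\bc_i$ uniformly for $i\leq\ell$. Define
\[
 \frac V{\Lambda_M}=\sum_{k\leq\ell}\frac1{a_k\hat z\hat c_k},\qquad h(i)=\frac{\Lambda_M}V\sum_{k<i}\frac1{a_k\hat z\hat c_k}.
\]
Thus $h(1)=0$ and $h(\ell+1)=1$. In case (B), $\Lambda_M\leq e^{-c(\ln V)^2}$. In case (A), $\hat z/z_0=\exp(-(1+o(1))M/(\sigma^2V)+o(1/L))$, and the sum \eqref{eq:sum} is carried by $k\sim k_c$ (Lemma \ref{lem:F}). Therefore, in case (A),
\begin{equation}\label{eq:LM}
 \Lambda_M\leq C\Lambda e^{-cM/m_d},\qquad\text{and}\qquad\Lambda_M\sim\Lambda e^{-M/m_d}\quad\text{if }M=O(m_d).
\end{equation}
Let $\tau'$ be the time of the next overflow, and set
\[
 \Psi=\sum_ih(i)N_i,\qquad\Phi=\prod_i(1-h(i))^{N_i},\qquad I(t)=\int_0^t\Lambda_{M(s)}\,ds .
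\]
At time $\tau'$ we still count the overflowing cluster in the vapour, so that $\Psi(\tau')\geq1$ and $\Phi(\tau')=0$. By \eqref{eq:cbar},
\begin{equation}\label{eq:hbound}
 h(i)\leq\frac{\Gamma\Lambda_M}{V\hat c_i}\leq\frac\Gamma{\bc_i}\min_{j\leq\ell}\bc_j\qquad(i\leq\ell).
\end{equation}

\begin{proposition}\label{prop:hazard}
Start with a bounded number of droplets and with $\Psi(0)\to0$. Let $S$ be a stopping time before which the droplets have size at least $2$, $M\leq m$ and $|c_1-\bz|\leq\veps_V$. Put $S'=S\wedge\tau'$, and assume $I(S')\leq C$.
\begin{enumerate}
\item We have $\Pg(\tau'\leq S)\leq\Eg\Psi(S')\leq\Eg I(S')+o(1)$.
\item Let $T\geq V^c$, and let $\bar I$ be a non-decreasing $C^1$ function on $[0,R]$. Assume that whp $S\geq\tau'\wedge RT$, and $I(sT)=\bar I(s)+o(1)$ uniformly for $sT\leq\tau'\wedge RT$. Then $\Pg(\tau'>sT)\to e^{-\bar I(s)}$ for $s<R$. Moreover $\Psi(\tau')-1\to0$ in probability on $\{\tau'\leq RT\}$, and
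\begin{equation}\label{eq:late}
 \Pg(RT<\tau'\leq S)\leq\Eg\big[I(S')-I(S'\wedge RT)\big]+o(1).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=\Lambda_M/V$ and $Y=J\sum_{i\geq2}N_i/\hat c_i$. By \eqref{eq:hbound}, $\Psi\leq\Gamma Y$. For $2\leq i\leq\ell$,
\[
 a_ic_1[h(i+1)-h(i)]=\frac{c_1}{\hat z}\frac J{\hat c_i},\qquad b_i[h(i)-h(i-1)]=\frac J{\hat c_i}.
\]
Before $S'$ we have $1-C\veps_V\leq c_1/\hat z\leq1$. The creation of dimers gives the term $A_1h(2)$, which lies between $(1-C\veps_V)\Lambda_M$ and $\Lambda_M$. Droplets jump at total rate $O(V^\alpha)$, and each jump multiplies the increments of $h$ by $1+O(\ell/V)$. Therefore
\[
 \Ac\Psi\leq\Lambda_M+V^{-c}Y,\qquad|\Ac\Phi+\Lambda_M\Phi|\leq V^{-c}(Y+\Lambda_M).
\]
To bound $Y$, define $\tilde h(1)=0$ and $\tilde h(i+1)-\tilde h(i)=(\ell-i)[h(i+1)-h(i)]$. Let $\tilde\Psi=\sum_i\tilde h(i)N_i$, so that $0\leq\tilde\Psi\leq\ell\Psi$. The drift of $\tilde h$ at size $i$ is at most $-J/\hat c_i$. Hence $\Ac\tilde\Psi\leq-Y/2+\ell\Lambda_M$, and so
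\[
 \Eg\int_0^{S'}Y\,dt\leq C\ell .
\]
The first point follows. We also obtain, for every $t$,
\[
 \Eg\big[e^{I(t\wedge S')}\Phi(t\wedge S')\big]=1+o(1),\qquad\Eg\int_0^{S'}\Psi\,dt\leq\Gamma .
\]

Under the assumptions of the second point, the first relation gives $\Eg[\Phi(sT);\,S'>sT]\to e^{-\bar I(s)}$. Since $1-\Psi\leq\Phi\leq1$ and $\Gamma/T\to0$, the second relation shows that $\Pg(\tau'>sT)\to e^{-\bar I(s)}$ in $L^1(0,R)$. The convergence is pointwise on $(0,R)$ by monotonicity. It follows that
\[
 \Eg I(S'\wedge RT)\to1-e^{-\bar I(R)}\leq\liminf\Pg(\tau'\leq S\wedge RT).
\]
The first point, applied to $S\wedge RT$, now gives $\Eg[\Psi(\tau')-1;\,\tau'\leq S\wedge RT]\to0$. Applied to $S$, it gives \eqref{eq:late}.
\end{proof}

\begin{proposition}\label{prop:A}
In case (A), $\Lambda\tau$ converges in law to an exponential variable of mean one. Whp, $U\leq2V^{1-\gamma}$ on $[t_0,\tau)$. The vapour left at time $\tau$ satisfies $U\leq3V^{1-\gamma}$ and $\Psi=o(1)$ whp.
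\end{proposition}

\begin{proof}
Restart the process at time $t_0=o(1/\Lambda)$. By \eqref{eq:layer} and \eqref{eq:hbound}, we may assume $U\leq\Gamma$ and $\Psi\to0$ at that time. Let $S$ be the minimum of $R/\Lambda$ and the first time $U\geq2V^{1-\gamma}$. By \eqref{eq:stay}, whp $S\geq\tau\wedge R/\Lambda$. By \eqref{eq:UH}, $|c_1-\bz|\leq\veps_V$ before $S$. Apply Proposition \ref{prop:hazard} with $T=1/\Lambda$ and $\bar I(s)=s$, and let $R\to\infty$. Finally, removing the new droplet from the vapour changes $U$ by at most $\Gamma$, and changes $h$ by a factor $1+o(1)$.
\end{proof}

\subsection{Large nuclei}

In this subsection we are in case (B). For $r\in\{\ell,L-1\}$ and $n-L\leq\mu\leq n$, let $\Ec_\mu^r$ be the set of states of mass $\mu$ with no cluster larger than $r$. Put $Z_\mu^r=\omega(\Ec_\mu^r)$, and let $\pi_\mu^r=\omega/Z_\mu^r$ on $\Ec_\mu^r$. We define $\bz^r$, $\bc^{\,r}$, $H^r$ and $P^r$ as before, with cutoff $r$. The superscript is dropped when $r=\ell$, and $E_\mu$ is the expectation under $\pi_\mu$.

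\begin{lemma}\label{lem:density}
We have $\pi_\mu^r\leq C\sqrt V\,P^r$. The law of $(N_2,\dots,N_r)$ under $\pi_\mu^r$ is at most $C$ times its law under $P^r$. Consequently
\begin{equation}\label{eq:typical}
 \pi_\mu^r(\text{some cluster is larger than }\ell/2)\leq e^{-c(\ln V)^2},\qquad\pi_\mu(U>u)\leq e^{\Gamma-u}.
\end{equation}
In particular $Z_\mu^{L-1}\sim Z_\mu$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
The measure $\pi_\mu^r$ is $P^r$ conditioned on the mass being $\mu$. Under $P^r$, the variable $\mu-\sum_{i\geq2}iN_i$ has mean $V\bz^r$ and variance $O(V)$, by Lemma \ref{lem:trunc}. The Poisson weights of $N_1$ are at most $C/\sqrt V$ everywhere, and at least $c/\sqrt V$ within distance $C\sqrt V$ of $V\bz^r$. By Chebyshev's inequality, the conditioning event has probability at least $c/\sqrt V$. Both comparisons follow. The first bound in \eqref{eq:typical} comes from $\bc_i^{\,r}\leq Ce^{-ci^{1-\gamma}}$. The second comes from $|\Ec_\mu|\leq(n+1)^\ell$.
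\end{proof}

We now express the monomer fluctuation through the fluxes $j_i=(A_i-B_{i+1})/V$. Put
\[
 \xi_i=c_i-\bc_i,\qquad\bar\sigma^2=\sum_{i\leq\ell}i^2\bc_i,\qquad g_i=\frac{T_i}{\bar\sigma^2a_i\bc_i}.
\]
For any vapour with no cluster larger than $\ell$, whether or not it has the same mass as $\bc$,
\begin{equation}\label{eq:flux}
 \xi_1=\sum_{i<\ell}g_ij_i+\frac{\bz}{\bar\sigma^2}\sum_{i\leq\ell}i\xi_i-\frac{\xi_1}{\bar\sigma^2}\sum_{i<\ell}\frac{T_i}{\bc_i}\,\xi_i+O(1/V).
\end{equation}
Indeed, with $u_i=\xi_i/\bc_i$, we have $j_i=a_i\bz\bc_i(u_1+u_i-u_{i+1}+u_1u_i)-\mathbf 1_{i=1}a_1c_1/V$, and
\[
 \sum_{i<\ell}T_i(u_1+u_i-u_{i+1})=\sum_{k\leq\ell}k\bc_k(ku_1-u_k)=\bar\sigma^2u_1-\sum_{k\leq\ell}k\xi_k .
\]

\begin{lemma}\label{lem:shift}
Let $\Dc_\mu(f)=\sum_{i<\ell}E_\mu[A_i(f(\cdot+\Delta_i)-f)^2]$. For $|f|\leq1$,
\[
 \frac{Z_{\mu-1}}{Z_\mu}=\bz(\mu)+O(1/V),\qquad|E_{\mu-1}f(\cdot+e_1)-E_\mu f|\leq C\sqrt{\Dc_\mu(f)/V}+C/V .
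\]
\end{lemma}

\begin{proof}
Under $\pi_\mu$ we have $\sum_ii\xi_i=0$. By Lemma \ref{lem:density} and \eqref{eq:cbar}, both $\xi_1=-\sum_{i\geq2}i\xi_i$ and $\sum_iT_i\xi_i/\bc_i$ have second moment $O(1/V)$. So the quadratic term in \eqref{eq:flux} is $O(1/V)$ in $L^1$.

By reversibility, $E_\mu[j_if]=-V^{-1}E_\mu[A_i(f(\cdot+\Delta_i)-f)]$. Moreover $\sum_ig_i^2E_\mu A_i\leq CV\sum_iT_i^2/\bc_i\leq CV$. The Cauchy--Schwarz inequality gives
\[
 |E_\mu[\xi_1f]|\leq C\sqrt{\Dc_\mu(f)/V}+C/V .
\]
On the other hand, $E_\mu[c_1f]=(Z_{\mu-1}/Z_\mu)\,E_{\mu-1}f(\cdot+e_1)$. Take first $f=1$, and then a general $f$.
\end{proof}

Let $\Ec=\Ec_n^{L-1}$. Let $\partial\Ec$ be the set of states $N+e_L$ with $N\in\Ec_{n-L}^{L-1}$, so that $\tau$ is the hitting time of $\partial\Ec$. Put $\nu=\omega/Z_n$ on $\Ec$. This measure equals $\pi_n$ on $\Ec_n^\ell$ and has total mass $1+o(1)$. We have $(\omega A_k)(N+e_1+e_k)=a_kVQ_k\,\omega(N)$. The Dirichlet form of a function $f$ on $\Ec\cup\partial\Ec$ is therefore
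\begin{equation}\label{eq:dirichlet}
 \Dc(f)=\sum_{k<L}\frac{a_kVQ_k}{Z_n}\sum_{N\in\Ec_{n-k-1}^{L-1}}\omega(N)\big[f(N+e_{k+1})-f(N+e_k+e_1)\big]^2 .
\end{equation}
Put $\Cc_k=a_kVQ_kZ_{n-k-1}/Z_n$. We have $L/V\to0$, and $L\delta^p\to0$ for large $p$. So Lemma \ref{lem:shift}, \eqref{eq:cbar} and \eqref{eq:sum} give, uniformly in $k<L$,
\begin{equation}\label{eq:cond}
 \Cc_k\sim Va_kQ_kz_0\cdots z_k,\qquad\sum_{k<L}\frac1{\Cc_k}\sim\frac1\Lambda .
\end{equation}

\begin{lemma}\label{lem:capacity}
Uniformly over functions $f$ with $0\leq f\leq1$ that vanish on $\partial\Ec$,
\[
 E_nf\leq(1+o(1))\sqrt{\Dc(f)/\Lambda}+o(1).
\]
There is such a function $f_*$ with $\Dc(f_*)\leq(1+o(1))\Lambda$ and $f_*\to1$ uniformly on $\Ec_n^\ell$.
\end{lemma}

\begin{proof}
Put $f_k=E_{n-k}f(\cdot+e_k)$ for $1\leq k\leq L$, and $f_0=E_nf$. Then $f_L=0$. For $1\leq k<L$,
\[
 f_{k+1}-f_k=E_{n-k-1}\big[f(\cdot+e_{k+1})-f(\cdot+e_k+e_1)\big]+\big[E_{n-k-1}f(\cdot+e_k+e_1)-f_k\big].
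\]
By \eqref{eq:dirichlet} and the Cauchy--Schwarz inequality, the first terms add up in absolute value to at most $(\Dc(f)\sum_k1/\Cc_k)^{1/2}$.

By Lemma \ref{lem:shift}, the second term is bounded by $C\sqrt{\Dc^{(k)}/V}+C/V$, where $\Dc^{(k)}=\Dc_{n-k}(f(\cdot+e_k))$. Let $p_k=VQ_kZ_{n-k}/Z_n\asymp\Cc_k/a_k$. Since $VQ_k\,\omega(N)=(N_k+1)\,\omega(N+e_k)$, we have
\[
 p_k\Dc^{(k)}\leq\sum_{N\in\Ec}\nu(N)N_k\sum_{i<\ell}A_i(N)[f(N+\Delta_i)-f(N)]^2 .
\]
Conservation of mass gives $\sum_kkp_k\Dc^{(k)}\leq n\Dc(f)$. Hence
\[
 \sum_{k<L}\sqrt{\Dc^{(k)}/V}\leq C\Big(\Dc(f)\sum_{k<L}\frac{a_k}{k\,\Cc_k}\Big)^{1/2}=o(1)\sqrt{\Dc(f)/\Lambda},
\]
because $a_k/k\to0$ and the sum in \eqref{eq:cond} is carried by $k\sim k_c$. The terms $C/V$ add up to $CL/V\to0$. Finally, $|f_1-f_0|\leq C\sqrt{\Dc(f)/V}+C/V$. This proves the inequality.

For the second claim, take
\[
 f_*(N)=\prod_i(1-h_*(i))^{N_i},\qquad h_*(i)=\sum_{k<i}\Cc_k^{-1}\Big/\sum_{k<L}\Cc_k^{-1}.
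\]
By \eqref{eq:dirichlet} and Lemma \ref{lem:density}, $\Dc(f_*)\leq(1+o(1))\sum_k\Cc_k[h_*(k+1)-h_*(k)]^2\sim\Lambda$. On $\Ec_n^\ell$ we have $1-f_*\leq nh_*(\ell)\leq e^\Gamma\Lambda\to0$.
\end{proof}

Fix a factor $\Gamma_1$ of type $\Gamma$, so large that $U(t_0)\leq\Gamma_1$ whp and $\pi_\mu(U>\Gamma_1)\leq e^{-(\ln V)^2}$. Let $\Gc=\{N\in\Ec_n^\ell:U\leq\Gamma_1\}$.

\begin{lemma}\label{lem:path}
For $N,N'\in\Gc$ and any $f$, we have $|f(N)-f(N')|^2\leq e^\Gamma\Dc(f)$.
\end{lemma}

\begin{proof}
We go from $N$ to $N'$ by adjusting the coordinates $2,\dots,\ell$ in turn. To do so we build or dissolve clusters, one cluster and one monomer at a time. This takes at most $2n$ jumps.

Apart from one unfinished cluster, each coordinate $i\geq2$ stays between $N_i$ and $N_i'$. By \eqref{eq:UH}, the monomer concentration therefore stays within $\Gamma/\sqrt V$ of $\bz$. In particular it remains positive. By convexity of $\varphi$, the coordinates $i\geq2$ contribute at most $2\Gamma_1$ to $VH$. The monomers and the unfinished cluster contribute at most $\Gamma$.

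Thus $\nu\geq e^{-U}\geq e^{-\Gamma}$ along the path, and every jump on it has rate at least $c$. Each squared increment of $f$ is then at most $e^\Gamma\Dc(f)$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:B}
In case (B), $\Lambda\tau$ converges in law to an exponential variable of mean one. Whp, the vapour left at time $\tau$ has no cluster larger than $\ell/2$ and satisfies $U\leq\Gamma_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:layer}, we may start from a state in $\Gc$. Fix $\lambda>0$ and let $f(N)=1-\Eg_Ne^{-\lambda\Lambda\tau}$. This function vanishes on $\partial\Ec$ and solves $-\Ac f=\lambda\Lambda(1-f)$ on $\Ec$. It therefore minimizes
\[
 \mathcal I(f)=\Dc(f)+\lambda\Lambda\sum_{\Ec}\nu\,(1-f)^2
\]
among the functions vanishing on $\partial\Ec$. Testing with $\frac\lambda{1+\lambda}f_*$ gives $\mathcal I(f)/\Lambda\leq\frac\lambda{1+\lambda}+o(1)$. On the other hand, with $p=E_nf$, Lemma \ref{lem:capacity} and Jensen's inequality give
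\[
 \frac{\mathcal I(f)}\Lambda\geq p^2+\lambda(1-p)^2-o(1)=\frac\lambda{1+\lambda}+(1+\lambda)\Big(p-\frac\lambda{1+\lambda}\Big)^2-o(1).
\]
So $p\to\lambda/(1+\lambda)$. Now $\Dc(f)\leq C\Lambda$, $e^\Gamma\Lambda\to0$ and $\pi_n(\Gc)\to1$. By Lemma \ref{lem:path}, $f\to\lambda/(1+\lambda)$ uniformly on $\Gc$. This is the convergence of the Laplace transform.

Let $\Bc\subset\partial\Ec$ be the set of states whose vapour violates the second claim. By Lemma \ref{lem:F}, $\Cc_{L-1}\leq Cwe^{K^2}\Lambda\leq V\Lambda$. Then \eqref{eq:dirichlet} and \eqref{eq:typical} give $\Dc(\mathbf 1_\Bc)=o(\Lambda)$. The function $\tilde f(N)=\Eg_N[e^{-\Lambda\tau};\,N(\tau)\in\Bc]$ minimizes $\Dc(\tilde f)+\Lambda\sum_\Ec\nu\tilde f^2$ among the functions equal to $\mathbf 1_\Bc$ on $\partial\Ec$. Testing with $\mathbf 1_\Bc$, we get $\Dc(\tilde f)=o(\Lambda)$ and $E_n\tilde f^2\to0$. By Lemma \ref{lem:path}, $\tilde f\to0$ uniformly on $\Gc$. Since $\Lambda\tau$ is tight, the claim follows.
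\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
The limit law is given by Propositions \ref{prop:A} and \ref{prop:B}, and \eqref{eq:sum} by Lemma \ref{lem:F}. It remains to compare $\Lambda$ with $\Lambda_{\rm cl}$.

The function $F_0(k)=-\ln(Q_kz_0^k)$ is concave. Its maximum is at some $k_0\leq k_c$, with $k_0\sim(q/\delta)^{1/\gamma}\asymp k_c$, and its second difference there is of order $-w^{-2}$. So the series defining $\Lambda_{\rm cl}$ is carried by $|k-k_0|\leq Kw/2$. These sizes are smaller than $L$ and equivalent to $k_0$. Moreover, for $k<L$,
\[
 \frac{z_0^{k+1}}{z_0z_1\cdots z_k}=\exp\Big((1+o(1))\frac{k(k+1)}{2\sigma^2V}\Big).
\]
If $\chi=\infty$, this factor tends to infinity for $k\sim k_0$. If $\chi<\infty$, then $\kappa=0$ and $k_0\sim k_c$. The factor is then bounded for $k<L$, and tends to $e^{\chi/2}$ for $k\sim k_0$. The claim follows from \eqref{eq:sum}.
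\end{proof}

\section{Growth of the droplets}

\subsection{Escape from the barrier}

Put $y(k)=\sum_{j<k}1/a_j\sim k^{1-\alpha}/(1-\alpha)$ and $d(k)=\delta(k-k_c)/k$. For a droplet of size $X$,
\begin{equation}\label{eq:y}
 \Ac y(X)=c_1-\zeta_{X-1},
\end{equation}
and the predictable quadratic variation of $y(X)$ grows at rate at most $C/a_X$.

We split the life of a droplet into stages, indexed by $W=2^j(L-k_c)$, $j\geq0$. A stage starts when $X$ first reaches $k_c+W$. It succeeds if $X$ then reaches $k_c+2W$, and fails if $X$ first falls to $k_c+W/2$ or below. During a stage, $a_X$ and $d(X)$ are comparable to $a=a_{k_c+W}$ and $d=d(k_c+W)$. Note that $d\geq cK/w$.

\begin{lemma}\label{lem:stages}
Let $S$ be a stopping time. Assume that in each stage, before $S$, there is a process $\Xi$ with $|\Xi|=o(W/a)$ such that $y(X)-\Xi$ has drift at least $cd$ and quadratic variation rate at most $C/a$. Then whp no stage fails before $S$. Moreover, whp, for every $k$, either $X$ reaches $k$ or $S$ occurs within time
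\[
 C(k^{1-\alpha}+k_c^{1-\alpha}\ln V)/\delta
\]
of the birth of the droplet.
\end{lemma}

\begin{proof}
Let $t=C_1W/(ad)$, with $C_1$ large. Suppose that a stage fails, or lasts longer than $t$, before $S$. Then the martingale part of $y(X)-\Xi$ falls by $cW/a$ within time $t$. By Doob's inequality, this has probability at most $C(t/a)(a/W)^2=C/(Wd)$. The product $Wd$ is at least $cK^2$ in the first stage, and at least doubles from one stage to the next. The total probability is thus $O(K^{-2})$. Finally, $t\asymp(k_c+W)^{1-\alpha}/\delta$, and $O(\ln V)$ stages have $W\leq k_c$.
\end{proof}

\begin{proposition}\label{prop:growB}
In case (B), let $x_c<x<x_s$. Whp the first droplet reaches size $xm$ before time $\tau+V^2$, and there is no overflow in the meantime. During this period, $c_1=z_X+o(\delta)$ and $H=o(\delta^2)$.
\end{proposition}

\begin{proof}
We start at time $\tau$, from a state given by Proposition \ref{prop:B}, and first run the truncated process. We stop it when $X\geq xm$, when a stage fails, or after time $V^2$.

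Fix a stage $W$. Until it ends, Lemma \ref{lem:F}(3) and \eqref{eq:cbar} give $v=|b_X-a_X\bz|\leq Cad$. Apply \eqref{eq:stay} from time $\tau$, with $u=\Gamma(1+a^2d^2/V)\geq(\ln V)^2$, and take a union bound over the $O(\ln V)$ stages. Whp, in every stage,
\begin{equation}\label{eq:local}
 U\leq\Gamma(1+a^2d^2/V),\qquad|c_i-\bc_i|\leq\Gamma(V^{-1/2}+ad/V).
\end{equation}
We also stop the process if these bounds fail. Since $a\leq CV^\alpha$, $d\leq\delta$ and $\delta\geq cV^{-\gamma/(1+\gamma)}$, they imply $c_1=z_X+o(\delta)$ and $H=o(\delta^2)$.

We now check the assumption of Lemma \ref{lem:stages}. Fix a small $\eta>0$. If $d\geq V^{-1/2+\eta}$, then $c_1=z_X+o(d)$. By \eqref{eq:y} and Lemma \ref{lem:F}(3), we may take $\Xi=0$.

Suppose that $d<V^{-1/2+\eta}$. The monomer fluctuations may now exceed the drift, and we remove them with \eqref{eq:flux}. As $d=o(\delta)$, we have $W=o(k_c)$ and $d\asymp W/w^2$. Using $w\leq C\sqrt V$ and $W\geq Kw$, we get
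\[
 cV^{1/2-\eta}\leq W\leq CV^{1/2+\eta},\qquad d\geq cV^{-1/2}.
\]
Freeze $\bz$, $\bc$ and $g$ at the mass $\mu_0=n-k_c-W$, and set
\[
 \Xi=\sum_{i\leq\ell}\Big(\sum_{k<i}g_k\Big)\xi_i .
\]
By \eqref{eq:cbar} and \eqref{eq:local}, $g_i\leq\Gamma$ and $|\xi_i|\leq\Gamma V^{-1/2+\eta}$ during the stage. So $|\Xi|\leq\Gamma V^{-1/2+\eta}=o(W/a)$ if $2\eta<1-\alpha$. The quadratic variation rate of $\Xi$ is at most $\Gamma/V=o(1/a)$.

The jumps of the droplet do not change $\Xi$, because $\xi_1$ has coefficient zero. Hence $\Ac\Xi=\sum_ig_ij_i$. We also have $\sum_ii\xi_i=(\mu-\mu_0)/V$ and $\bz'(\mu_0)=\bz/(\bar\sigma^2V)$. Therefore \eqref{eq:flux} and \eqref{eq:y} yield
\[
 \Ac(y(X)-\Xi)=\bz(\mu_0)+\bz'(\mu_0)(\mu-\mu_0)-\zeta_{X-1}+O(\Gamma V^{-1+2\eta})=z_X-\zeta_{X-1}+o(d).
\]
This is at least $cd$. So Lemma \ref{lem:stages} applies, and the truncated process reaches $xm$ within time $Ct_g\ln V\leq V^2$.

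It remains to exclude an overflow. At time $\tau$ we have $\Psi\leq\Gamma n\,\bc_\ell/\bc_{\lfloor\ell/2\rfloor}\to0$, by \eqref{eq:hbound}. Also $|c_1-\bz|\leq\veps_V$ by \eqref{eq:local}, and $I\leq V^2e^{-c(\ln V)^2}$. We conclude by Proposition \ref{prop:hazard}(1).
\end{proof}

\begin{proposition}\label{prop:growA}
In case (A), assume $\Lambda t_d\to\beta\in[0,\infty)$, and let $0<x<1$. Whp $M$ reaches $xm$ before time $\tau+Ct_g$, and during this period $c_1=z_M+o(\delta)$ and $H=o(\delta^2)$. If $\beta=0$, whp no second droplet is born during this period. If $\beta>0$, the conclusions of Theorem \ref{thm:number} hold.
\end{proposition}

\begin{proof}
Take $\tau$ as the origin of time, and fix integers $r$ and $R$. Let $S$ be the first time at which one of the following happens: $M\geq xm$; a droplet fails a stage; an $(r+1)$-th droplet is born; a droplet is born after time $Rt_d$; the time $V^2$ is reached. Each of the estimates below holds whp before $S$. Once it is proved, we also stop the process if it fails.

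\emph{The vapour.} We have $v\leq CV^\alpha$, so $\Gamma_0(1+v^2/V)\leq V^{1-\gamma}$. A birth changes $U$ by at most $\Gamma$. Applying \eqref{eq:stay} between successive births gives $U\leq C_rV^{1-\gamma}$. Thus $|c_1-\bz|\leq\veps_V$, $c_1=z_M+o(1/L)$ and $H=o(\delta^2)$.

\emph{The droplets.} The drift \eqref{eq:y} is at most $C\delta$. By Doob's inequality, $M\leq C_{r,R}\,m_d$ up to time $(R+1)t_d$. During this period $c_1\geq z_0-C/k_c$, and $1/k_c=o(K/w)$. By Lemma \ref{lem:F}(3), each droplet then satisfies the assumption of Lemma \ref{lem:stages} with $\Xi=0$. So it exceeds size $\ell^2$ within time $\Gamma$ of its birth.

For a droplet larger than $\ell^2/8$, the drift \eqref{eq:y} equals $z_s\delta(1-M/m+o(1))$. This is at least $c\delta$ for every $M\leq xm$. Lemma \ref{lem:stages} therefore applies up to $S$. It shows that no stage fails, that $S\leq Ct_g$, and that
\begin{equation}\label{eq:Mlow}
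 M(st_d)\geq c\,m_d\,s^{1/(1-\alpha)}\qquad\text{for }t_d\leq st_d<S .
\end{equation}
The martingale parts are of order $\sqrt{t_g}=o(\delta t_d)$. Hence, uniformly in $t\leq S$,
\begin{equation}\label{eq:Xj}
 y(X_j(t))=z_s\delta\int_{\tau^{(j)}}^t\big(1-M/m+o(1)\big)\,ds+o(\delta t_d).
\end{equation}
Since $m_d=o(m)$, this gives, for bounded $s$ with $\tau^{(j)}\leq st_d\leq S$,
\begin{equation}\label{eq:Xshort}
 X_j(st_d)/m_d=(s-\tau^{(j)}/t_d)^{1/(1-\alpha)}+o(1).
\end{equation}

\emph{The births.} By \eqref{eq:LM} and \eqref{eq:Mlow}, $I(S)\leq C\Lambda t_d$. If $\beta=0$, take $r=1$. Propositions \ref{prop:A} and \ref{prop:hazard}(1) then exclude a second birth, and the proof is complete.

Let $\beta>0$. We argue by induction on $j\leq r$. Suppose that $j$ droplets have been born before time $Rt_d$, that their rescaled birth times converge to $s_1,\dots,s_j$, and that $\Psi\to0$ just after the last birth. For $j=1$, this holds by Proposition \ref{prop:A}. By \eqref{eq:LM} and \eqref{eq:Xshort}, until the next birth $t_d\Lambda_{M(st_d)}$ converges to \eqref{eq:hazard}, uniformly for $s\leq R$.

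Apply Proposition \ref{prop:hazard}(2) from time $\tau^{(j)}$, with $T=t_d$. It shows that, up to time $Rt_d$, the next birth has the required limit law. It also shows that $\Psi\to0$ just after this birth, which continues the induction. By \eqref{eq:late}, \eqref{eq:LM} and \eqref{eq:Mlow}, the probability that the next birth occurs after $Rt_d$, and before $M$ reaches $xm$, is at most
\[
 C\int_R^\infty e^{-cs^{1/(1-\alpha)}}ds+o(1).
\]
We let $R\to\infty$ and then $r\to\infty$. As $\Nc$ is almost surely finite, the birth times converge as claimed, and whp the process stops because $M$ reaches $xm$.

Finally, $t_d=o(t_g)$. By \eqref{eq:Xj}, $y(X_j)-y(X_1)=o(m^{1-\alpha})$ when $M$ reaches $xm$. The sizes of the droplets are then equal up to $o(m)$.
\end{proof}

\subsection{Proof of the growth theorems}

\begin{proof}[Proof of Theorem \ref{thm:number}]
In case (B) we have $\Lambda t_d\to0$. So we are in case (A), and Proposition \ref{prop:growA} applies.
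\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The first point is contained in Propositions \ref{prop:growB} and \ref{prop:growA}. They also give $c_1=z_X+o(\delta)$ and $H=o(\delta^2)$ on $[\tau,\tau_{x'}]$.

As long as $u=X/m$ is bounded away from zero, its drift is therefore
\[
 t_g^{-1}\big[u^\alpha(1-u-\kappa u^{-\gamma})+o(1)\big].
\]
Its quadratic variation over a time $O(t_g)$ is $O(1/(m\delta))=o(1)$. By Doob's inequality and Gr\"onwall's lemma, $X(\tau_x+st_g)/m$ converges to the solution of the corresponding differential equation, until it reaches $x'$. This gives the limit of $(\tau_{x'}-\tau_x)/t_g$.

At time $\tau_x$, the vapour contributes $\Hc_*((1-x)^2+o(1))$ to $\Hc$, by \eqref{eq:Hsplit}. The droplet contributes
\[
 \frac1V\Big(\frac{q(xm)^{1-\gamma}}{1-\gamma}(1+o(1))+O(\ln V)\Big)=\Hc_*\Big(\frac{2\kappa\,x^{1-\gamma}}{1-\gamma}+o(1)\Big).
\]
This proves the second point.

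For the third point, by \eqref{eq:Hsplit} it suffices to show that $H^{L-1}=o(\delta^2)$ on $[t_0,\tau)$. In case (A) this follows from Proposition \ref{prop:A}. In case (B), let $\mathcal S=\{N\in\Ec:VH^{L-1}\geq u\}$. We have $P^{L-1}(N)\leq e^{-VH^{L-1}}$, so Lemma \ref{lem:density} gives
\[
 \nu(\mathcal S)\leq C\sqrt V\,e^{-u/2}\sum_{N\in\Ec}\sqrt{P^{L-1}(N)}\leq C\sqrt V\,e^{-u/2}(n+1)^\ell\prod_{\ell<i<L}\Big(1-\sqrt{V\bc_i^{\,L-1}}\Big)^{-1}\leq e^{\Gamma-u/2}.
\]
The process started from $\nu$ and killed at $\tau$ has law at most $\nu$ at all times, and its jump rate is at most $CV$. By reversibility, starting from $N\in\Gc$, it visits $\mathcal S$ before time $\Lambda^{-2}$ with probability at most
\[
 (1+CV\Lambda^{-2})\,\nu(\mathcal S)/\nu(N)\leq\Lambda^{-2}e^{\Gamma-u/2}.
\]
This tends to zero for $u=5\ln(1/\Lambda)$. Since $\kappa=0$, we have $u\leq Ck_c\delta=o(m\delta)=o(V\delta^2)$, as required.

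For the last point, whp $\tau_x-\tau\leq Ct_g$ in case (A). In case (B), whp $\tau_x-\tau\leq V^2$, and $\Lambda V^2\to0$. Conversely, the second point, applied to a smaller level, shows that $\tau_x-\tau\geq ct_g$ whp.
\end{proof}

\section{Discussion}

The closed system departs from the reservoir model of \cite{HY21} in two ways. First, the nucleus depletes the vapour while it forms. This replaces $z^{k+1}$ by $z_0z_1\cdots z_k$ in the Becker-D\"oring sum, and matters as soon as $k_c$ is of order $\sqrt V$. Second, a growing droplet inhibits later nucleations. This decides how many droplets appear. When $\Lambda t_g\to0$, Theorem \ref{thm:growth} also shows that the level $L$ in the definition of $\tau$ can be replaced by any level between $L$ and $xm$, with $x<x_s$.

Our results are asymptotic statements near $\rho_s$, and they do not give error bounds for the particular values of $n$ and $V$ simulated in \cite{HY19}. We prove convergence in law of $\Lambda\tau$, not convergence of its mean. When $\Lambda t_d\to\infty$, we describe only the first nucleation. We do not treat the ripening of several droplets, nor the later evaporation of the giant cluster near the spinodal. The condition $\alpha+\gamma\leq1$ says that the attachment rate grows no faster than the surface of a cluster. Proposition \ref{prop:layer} depends on it, and we do not know whether it can be removed.

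\section{Appendix: free energy and truncated equilibria}

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item We have $k_c/m\to x_c$, $qk_c^{-\gamma}\sim\delta(1-x_c)$, $F_c\asymp k_c^{1-\gamma}$, $w\asymp k_c^{(1+\gamma)/2}$ and $L\sim k_c$. The function $F$ is concave on $[1,L]$, and $F_c-F(L)\leq K^2$.
\item Relation \eqref{eq:sum} holds. The terms with $|k-k_c|>Kw$ form a vanishing fraction of the sum.
\item For $x<x_s$, we have $z_k-\zeta_{k-1}\asymp\delta(k-k_c)/k$ uniformly for $k_c+Kw/2\leq k\leq xm$.
\item There is $c>0$ such that $Q_iy^i\leq Ce^{-ci^{1-\gamma}}$ for all $i\leq L$ and $0\leq y\leq z_0e^{c\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ln(\zeta_k/z_s)\sim qk^{-\gamma}$ as $k\to\infty$. Uniformly for $k\leq m$, we also have
\[
 \ln(z_k/z_s)=\delta(1-k/m)(1+O(\delta)),\qquad\ln(z_k/z_{k+1})\sim1/(\sigma^2V).
\]
This gives the asymptotics of $k_c$. Note that $x_c<\gamma/(1+\gamma)$, so that
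\begin{equation}\label{eq:xc}
 \frac{\gamma(1-x_c)}{x_c}>1,\qquad\frac1{1-x_c}<1+\gamma<\frac1{1-\gamma}.
\end{equation}
For $i\leq(1+o(1))k_c$ we have $i\delta\leq(1+o(1))\,qi^{1-\gamma}/(1-x_c)$. The fourth point and $F_c\asymp k_c^{1-\gamma}$ then follow from the second part of \eqref{eq:xc} and $-\ln c_i^s\sim qi^{1-\gamma}/(1-\gamma)$.

The second difference of $F$ is $-\ln(\zeta_k/\zeta_{k+1})+(1+o(1))/(\sigma^2V)$. The product $\gamma qk_c^{-1-\gamma}\sigma^2V$ tends to $\gamma(1-x_c)/x_c\in(1,\infty]$. So, for some $\eta>0$, the second difference is of order $-k^{-1-\gamma}$ on $[1,(1+\eta)k_c]$, and it is equivalent to $-w^{-2}$ for $k\sim k_c$. By Hypothesis \ref{H2}, $w/k_c\leq C(\ln V)^{-1/2}$. Hence $L\sim k_c$, and the first point is proved.

The $k$-th term of \eqref{eq:sum} is $e^{F(k)}/(a_kz_k)$. For $|j|\leq Kw+1$ we have $F(k_c+j)=F_c-(1+o(1))j^2/(2w^2)+o(1)$. For $0\leq j<k_c$ we have $F(k_c-j)\leq F_c-cj(j-1)/w^2$. Summing the Gaussian proves the second point.

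For $k\leq(1+\eta)k_c$, the third point follows from the bound on the second difference, since $k_c^{-1-\gamma}\asymp\delta/k_c$. For larger $k$,
\[
 \ln(z_k/\zeta_{k-1})=\delta\big[1-k/m-(1-x_c)(k_c/k)^\gamma+o(1)\big].
\]
Without the $o(1)$, the bracket is concave in $k$. It is bounded below by a positive constant at $k=(1+\eta)k_c$ and at $k=xm$, hence also in between.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $n-m\leq\mu\leq n$ and $r\in\{\ell,L-1\}$. For every $p$, we have $\bz^r=z(\mu/V)+O(\delta^p)$ and $\bc_i^{\,r}\leq Ce^{-ci^{1-\gamma}}$ for $i\leq r$. The bounds \eqref{eq:cbar} hold. If $c$ has mass $\mu/V$ and no cluster larger than $r$, then
\begin{equation}\label{eq:Hsplit}
 \Hc(c)=H^r+\frac{(\mu/V-\rho_s)^2}{2\sigma^2}+O(\delta^3).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_r(y)=\sum_{i\leq r}iQ_iy^i$. By Lemma \ref{lem:F}(4), each derivative of $\rho_r$ is bounded on $[0,z_0e^{c\delta}]$, uniformly in $V$. At $z_s$, these derivatives differ from those of the inverse function $z^{-1}$ by $O(e^{-c\ell^{1-\gamma}})$. This is $O(\delta^p)$ for every $p$, in both cases (A) and (B). By Taylor's formula, $\rho_r=z^{-1}+O(\delta^p)$ on $[z_s-\delta,z_0e^{c\delta}]$. Since $\rho_r'\geq1$, the estimate on $\bz^r$ follows, and then the bound on $\bc_i^{\,r}$. The bound $\bc_i\geq e^{-Ci}$ is clear.

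In case (B), $\zeta_\ell>\bz$, so $\bc_i$ decreases on $[1,\ell]$. In case (A), $\bz\leq z_k+o(1/L)$ for $k\leq L$, so $\bc_i/\bc_j\leq Ce^{F(j)-F(i)}$ for $j\leq i\leq\ell$. This ratio is at most $C$ if $i\leq k_c$, and at most $Ce^{K^2}$ otherwise. As $K^2=o(k_c^{1-\gamma})$, in both cases
\[
 \bc_i\leq\Gamma\bc_j,\qquad\bc_i^2/\bc_j\leq Ce^{-ci^{1-\gamma}}\qquad(j\leq i\leq\ell).
\]
The second bound gives $T_j/\sqrt{\bc_j}\leq C\sum_{i>j}ie^{-ci^{1-\gamma}}$, which is square summable in $j$.

Finally, put $t=\ln(\bz^r/z_s)=(\mu/V-\rho_s)/\sigma^2+O(\delta^2)$. Since $c$ and $\bc^{\,r}$ have the same mass,
\[
 \Hc(c)-H^r=\sum_{i\leq r}c_i^s\,\varphi(e^{it})+\sum_{i>r}c_i^s=\tfrac12\sigma^2t^2+O(\delta^3),
\]
where the remainder is controlled by Lemma \ref{lem:F}(4). This is \eqref{eq:Hsplit}.
\end{proof}

\end{document}
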